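# $F_\pi/\overline\Lambda$ and Renormalization Group Optimized Perturbation at Large Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kneur and Neveu computed $F_\pi/\overline\Lambda$, and from it $\alpha_S$, at three orders of renormalization group optimized perturbation (RGOPT). They observed convergence empirically and left the large-order question open. We determine the behavior at large order $k$ for factorially divergent series in any asymptotically free theory, keeping the RG functions to all loops. Under stated analyticity assumptions, the approximants at coupling $g\propto1/k$ converge at rate $1/k$ to an explicit function that is independent of the renormalization scheme. The domain of convergence is sharp, and an infrared renormalon ends it. Nondegenerate stationary points of the limit function attract unique optimized solutions. The two scheme-change prescriptions used to make the solutions real converge to common limits. We construct scheme-independent approximants that use the same input and converge geometrically. A solvable example shows that the RGOPT limit can differ from the true chiral limit by an amount that the scheme dependence does not reveal.

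## I. Introduction

For massless quarks, every dimensionful quantity of QCD is a pure number times a power of the scale $\overline\Lambda$. Computing this number for the pion decay constant turns a low-energy measurement into a value of $\alpha_S$. The most accurate determinations of $\overline\Lambda$ from hadronic input come from lattice simulations [1].

Kneur and Neveu [2, 3] developed an analytic alternative, RGOPT. It introduces a trial mass into the series for the axial current correlator, and fixes mass and coupling by stationarity. From orders $\delta$, $\delta^2$ and $\delta^3$ they obtained $F_0/\overline\Lambda\simeq0.25$ for three flavors and $\alpha_S(m_Z)\simeq0.1174$. The method has since reached five loops for the quark condensate [4].

This determination rests on two observations at low orders. The results are stable, and they vary little between the scheme changes introduced to make them real. That variation supplies most of the quoted error of the method. Ref. [2] lists convergence at large order as unsolved, and regards it as unlikely because of renormalons.

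Convergence of optimized expansions is established for anharmonic oscillators [5]. In renormalizable theories, the closest earlier work is the following.

- The linear $\delta$-expansion was summed by contour integrals, and its large orders were analyzed, in Refs. [6]. We use their Lambert-type variable.
- Yamada [7] approached the massless limit through an inverse Laplace transform in the mass, and proved convergence for the large-$N$ Gross–Neveu potential.
- For massless series, Stevenson [8] showed in examples that a coupling decreasing like $1/k$ can induce convergence. Van Acoleyen and Verschelde obtained cut-off Borel integrals in this way at large $\beta_0$ [9].
- Scheme-invariant Borel transforms go back to Refs. [10].

None of these treats the RGOPT sequence. Here we replace the empirical convergence of Ref. [2] by theorems on that sequence at large order. Their hypotheses are the usual expectations about Borel singularities, which have not been proved for QCD. We do not obtain a more precise number for $\alpha_S$.

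In Sec. II we write the order-$\delta^k$ approximant as one contour integral. Sec. III treats a simple case that suggests the general result, which is proved in Sec. IV. Sec. V draws the consequences for $F_\pi$, and Sec. VI concludes. Two elementary estimates are in the Appendix.

## II. Renormalization Group Optimized Perturbation

### A. The optimization equations

We use the conventions of Ref. [2], with $g=4\pi\alpha_S$ and $L=\ln(m/\mu)$, and put

$$\lambda=2b_0g,\qquad a=\frac{\gamma_0}{2b_0},\qquad b=\frac{b_1}{2b_0^2}.$$

The RG equations are

$$\frac{d\lambda}{d\ln\mu}=-\lambda^2\Big(1+b\lambda+\sum_{j\ge2}\beta_j\lambda^j\Big),\qquad
\frac{d\ln m}{d\ln\mu}=-a\lambda\Big(1+\sum_{j\ge1}\rho_j\lambda^j\Big).\tag{2.1}$$

Their invariants are

$$\hat m=m\lambda^{-a}e^{\kappa(\lambda)},\qquad \Lambda=\mu\, e^{-1/\lambda}\lambda^{-b}e^{\eta(\lambda)},\tag{2.2}$$

where $\kappa$ and $\eta$ are power series and $\kappa(0)=0$. In every scheme we choose $\eta(0)$ so that $\Lambda=2^{-b}\overline\Lambda$.

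Let $P=m^q\sum_{n\ge-1}\lambda^nP_n(L)$ be an RG-invariant formal series. For $F_\pi^2$ one has $q=2$, and the $1/\lambda$ term comes from the subtraction that restores RG invariance.

The approximant $P^{(k)}$ is obtained by substituting

$$m\to m(1-\delta)^a,\qquad g\to\delta g,\tag{2.3}$$

expanding through $\delta^k$ and setting $\delta=1$. The mass optimization and the RG equation together say that $P^{(k)}/\Lambda^q$ is stationary in $m/\Lambda$ and $g$ [2].

### B. Scheme-independent coefficients

Define $T=1/\lambda+L+\cdots$ by

$$T+(a-b)\ln T=\ln(\hat m/\Lambda).$$

An RG-invariant series is determined by its values at $L=0$. Matching these order by order gives a unique expansion

$$P=\hat m^q\,T^{-qa}\sum_{n\ge-1}c_nT^{-n}.\tag{2.4}$$

The $c_n$ are scheme independent, because $P$, $\hat m$ and $\Lambda$ are. We set

$$\mathcal B(\sigma)=\sum_{n\ge0}c_n\frac{\sigma^n}{n!}.$$

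A singularity of $\mathcal B$ at $\sigma=R>0$ corresponds to a relative power correction $(\Lambda/m)^R$. We assume:

**(A1)** $|\beta_j|,|\rho_j|\le C\,j!\,R_0^{-j}$ for some $R_0>0$. If the RG functions converge, $R_0$ may be taken arbitrarily large.

**(A2)** $\mathcal B$ has a nonzero radius of convergence.

Both allow factorial divergence.

### C. The approximant as a contour integral

At order $k$, replace $g$ and $m$ by variables $s$ and $w$:

$$\lambda=\frac sk,\qquad \frac m\Lambda=e^ws^b.\tag{2.5}$$

Write

$$Q_k=\frac{P^{(k)}}{m^q},\qquad \Phi_k=\frac{P^{(k)}}{\Lambda^q}=e^{qw}s^{qb}Q_k.$$

The RGOPT equations are $\partial_w\Phi_k=\partial_s\Phi_k=0$.

Now put $Z=k(1-\delta)/\delta$. Under (2.3),

$$\hat m\to m\,(Z/s)^ae^{\kappa(\delta\lambda)},\qquad
\ln\Lambda\to\ln\Lambda-\frac Zs-b\ln\delta+\eta(\delta\lambda)-\eta(\lambda).$$

Hence $T\to ZX/s$, where

$$X=1+\frac sZ\Big[w+b\ln(\delta Z)+\zeta+(b-a)\ln X\Big],\qquad
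\zeta=\kappa(\delta\lambda)-\eta(\delta\lambda)+\eta(\lambda).\tag{2.6}$$

The sum of the coefficients through $\delta^k$ is extracted by $\oint\frac{d\delta}{2\pi i}\,\delta^{-k-1}(1-\delta)^{-1}$. In the variable $Z$ this gives the exact formula

$$Q_k=\sum_{n=-1}^kc_ns^nJ_{n,k},\qquad
J_{n,k}=\oint\frac{dZ}{2\pi i\,Z}\Big(1+\frac Zk\Big)^k\frac{H}{(ZX)^n}.\tag{2.7}$$

Here $H=e^{q\kappa(\delta\lambda)}X^{-qa}$, and the contour is a large counterclockwise circle. Note that $J_{n,k}=0$ for $n>k$.

## III. Guidance from one-loop RG functions

Suppose $b=\kappa=\eta=0$, and take $w=0$. Then $X=H=1$, and

$$Q_k(0,s)=\sum_{n=0}^k\binom kn c_n\Big(\frac sk\Big)^n.\tag{3.1}$$

This is the Jensen polynomial of $\mathcal B$, and term by term it tends to $\mathcal B(s)$. If $c_n=0$ for $n\ge1$, it equals $c_0$ at every order. That is the exact "pure RG" result of Ref. [2].

To see where convergence fails, take $\mathcal B=1/(1-\sigma/\sigma_0)$ and put $\omega=\sigma_0/s$. Then

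$$Q_k(0,s)=\frac{k!}{(k\omega)^k}\sum_{j=0}^k\frac{(k\omega)^j}{j!}.$$

The partial sum is asymptotic to $e^{k\omega}$ in the interior of the Szegő region [11],

$$S=\{\omega:\ \mathrm{Re}\,\omega\le1,\ \ |\omega|\le e^{\mathrm{Re}\,\omega-1}\}.$$

There $|Q_k|\sim\sqrt{2\pi k}\,|e^{\omega-1}/\omega|^k$, which diverges. A pole of $\mathcal B$ inside $sS$ therefore destroys convergence. This suggests the domain

$$\mathcal D=\{s:\ |s|<eR_0,\ \ \mathcal B\text{ continues analytically to a neighborhood of }sS\}.$$

The set $S$ is convex and meets the real axis in $[-0.2784\ldots,1]$. If $\mathcal B$ is singular only on $(-\infty,-R_-]$ and $[R_+,\infty)$, then $\mathcal D$ contains the interval

$$0<s<\min(R_+,\ 3.59\,R_-,\ eR_0).\tag{3.2}$$

We will use the support function $h(\xi)=\max_{\omega\in S}\mathrm{Re}(\omega\xi)$. The Appendix proves the convexity and the inequalities

$$h(\xi)\ge\xi_+\equiv\max(0,\mathrm{Re}\,\xi),\qquad |1+\xi/k|^k\le e^{h(\xi)}.\tag{3.3}$$

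## IV. The limit of large orders

### A. Convergence of the approximants

Let $X_\infty$ solve (2.6) with $\delta=1$ and $\zeta=0$. Define

$$J_n=\int_{\mathcal H}\frac{dZ}{2\pi i\,Z}\,e^Z\,\frac{X_\infty^{-qa}}{(ZX_\infty)^n},$$

where $\mathcal H$ is a Hankel contour around the negative axis that stays far from the origin.

**Theorem 1.** *Assume (A1) and (A2). Uniformly on compact subsets of $\mathbb C\times\mathcal D$,*

$$Q_k(w,s)=Q(w,s)+O(1/k).$$

*The limit equals $\sum_{n\ge-1}c_ns^nJ_n$ for small $s$. It is analytic wherever $\mathcal B$ continues analytically along the segment $[0,s]$. It depends only on $q,a,b$ and the $c_n$, so it is the same in every scheme satisfying (A1).*

Sec. III shows that $S$ cannot be replaced by a smaller closed set in this statement.

*Proof.* Fix a compact set of $(w,s)$, and choose $\theta<1$ with $|s|<\theta eR_0$ on it. Constants below are uniform on this set and in large $k$.

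**Step 1: the function $X$.** Consider

$$\Delta_k=\{|Z|\ge Y,\ |Z+k|\ge\theta k\}\setminus[-k,0],$$

including $Z=\infty$. On $\Delta_k$ we have $|\delta|\le1/\theta$, so $\kappa(\delta\lambda)$ and $\zeta$ are $O(|s|/k)$ by the Appendix. Also

$$\tfrac12\min(|Z|,k)\le|\delta Z|\le|Z|/\theta,$$

and so $|\ln(\delta Z)|\le C\ln|Z|$.

For large fixed $Y$, the right side of (2.6) is therefore a contraction of the disc $|X-1|\le\frac12$. Its fixed point is analytic in $Z,w,s$, reproduces the formal solution at $Z=\infty$, and satisfies

$$|X-1|\le C|s|\frac{\ln|Z|}{|Z|}.\tag{4.1}$$

The same holds for $X_\infty$ on $|Z|\ge Y$, $|\arg Z|<\pi$. For $|Z|\le\sqrt k$ the two equations differ by $(s/Z)(b\ln\delta+\zeta)=O(|s|/k)$. Thus

$$|X-X_\infty|+|H-X_\infty^{-qa}|\le C|s|/k\qquad(|Z|\le\sqrt k).\tag{4.2}$$

**Step 2: a bound uniform in $k$.** Summing a geometric series in (2.7) gives

$$W_k(\xi)\equiv\sum_{n\ge1}J_{n,k}\xi^n=\oint\frac{dZ}{2\pi i\,Z}\Big(1+\frac Zk\Big)^k\frac{H\xi}{ZX-\xi}.\tag{4.3}$$

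Fix $0<\epsilon<1$ and put $D=Y_\epsilon+\epsilon|\xi|$. Suppose $Z\in\Delta_k$, $|Z|\ge D$ and $|Z-\xi|\ge D$. Then $|Z|\le(1+1/\epsilon)|Z-\xi|$. For large $Y_\epsilon$, (4.1) gives $|ZX-Z|\le\frac12|Z-\xi|$, and hence

$$|ZX-\xi|\ge c_\epsilon|Z|.\tag{4.4}$$

Put $r=\max(k,|k+\xi|)$. The conditions for (4.4) hold on and outside the circle $|Z+k|=r+D$, so we may integrate over that circle. On it, (3.3) gives $|1+Z/k|^k\le e^{h(\xi)+D}$. Moreover

$$\oint\frac{|dZ|}{|Z|^2}=\frac{2\pi(r+D)}{(r+D)^2-k^2}\le\frac{2\pi}D.$$

Therefore

$$|W_k(\xi)|\le C_\epsilon|\xi|\,e^{h(\xi)+\epsilon|\xi|}.\tag{4.5}$$

**Step 3: the limit.** Inequality (4.4) also holds, for $X$ and for $X_\infty$, outside the half-strip

$$\Sigma=\{\mathrm{Re}\,Z<\xi_++D,\ |\mathrm{Im}\,Z|<|\xi|+D\}.$$

So $W(\xi)=\sum_{n\ge1}J_n\xi^n$ is entire. It is given by the $k=\infty$ version of (4.3) on $\partial\Sigma$, and

$$|W(\xi)|\le C_\epsilon(1+|\xi|)^2e^{\xi_++\epsilon|\xi|}.\tag{4.6}$$

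For $|\xi|\le\epsilon^{-1}\ln k$, move the contour in (4.3) to the boundary of $\Sigma\cup\{|Z+k|<\theta k\}$. It has three parts.

- On the circular arc, $|1+Z/k|^k=\theta^k$, so this part is exponentially small.
- On $\partial\Sigma$ with $|Z|>\sqrt k$, the bound $|1+Z/k|^k\le\exp(\mathrm{Re}\,Z+|Z|^2/2k)$ shows that the contribution is $O(e^{-\sqrt k/3})$. The same is true for $W$.
- On $\partial\Sigma$ with $|Z|\le\sqrt k$, use (4.2) and $|(1+Z/k)^k-e^Z|\le C|Z|^2|e^Z|/k$.

These give $|W_k-W|\le C_\epsilon k^{-1}(1+|\xi|)^3e^{\xi_++\epsilon|\xi|}$. For larger $|\xi|$ we use (4.5), (4.6) and $e^{-\epsilon|\xi|}\le1/k$. For all $\xi$ it follows that

$$|W_k(\xi)-W(\xi)|\le\frac{C_\epsilon}k\,e^{h(\xi)+3\epsilon|\xi|}.\tag{4.7}$$

The same contour with $\xi=0$ gives $J_{0,k}=J_0+O(1/k)$. For $n=-1$, subtract the vanishing integral of a polynomial:

$$\frac{J_{-1,k}}s=\oint\frac{dZ}{2\pi i}\Big(1+\frac Zk\Big)^k\frac{HX-1}s.$$

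This is analytic at $s=0$, and by (4.2) it equals $J_{-1}/s+O(1/k)$.

**Step 4: the sum over $n$.** We use the classical Laplace representation of functions of exponential type [12]. Define

$$\mathcal K_k(\omega)=\sum_{n\ge1}\frac{n!\,J_{n,k}}{\omega^{n+1}}=\int_0^{\infty e^{i\varphi}}e^{-\omega\xi}W_k(\xi)\,d\xi,$$

and let $\mathcal K$ be the corresponding transform of $W$. By (4.6), $\mathcal K$ is analytic outside $[0,1]$.

If $\omega\notin S$, convexity provides $\varphi$ and $\epsilon$ with $\mathrm{Re}(\omega e^{i\varphi})>h(e^{i\varphi})+4\epsilon$. So (4.7) gives $\mathcal K_k=\mathcal K+O(1/k)$, uniformly on compact sets outside $S$.

For $s\in\mathcal D$, take a contour $\Gamma$ around $S$, on and inside which $\mathcal B(s\omega)$ is analytic. Then

$$\sum_{n\ge1}c_ns^nJ_{n,k}=\oint_\Gamma\frac{d\omega}{2\pi i}\,\mathcal B(s\omega)\,\mathcal K_k(\omega)
=\oint_\Gamma\frac{d\omega}{2\pi i}\,\mathcal B(s\omega)\,\mathcal K(\omega)+O(1/k).$$

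In the last integral $\Gamma$ may be contracted around $[0,1]$, which gives the stated analyticity. For small $s$, expanding $\mathcal K$ at infinity gives the stated series. ∎

### B. Optimized solutions and scheme changes

Put $\Phi=e^{qw}s^{qb}Q$, with $s\in\mathcal D$ off $(-\infty,0]$. Subscripts $w,s$ will denote derivatives.

To obtain real solutions, Ref. [2] replaces $m$ by $m(1+B_jg^j)$ at order $k$, with $j=k$ or $j=k+1$. It fixes $B_j$ by requiring the two optimization curves to be tangent. This *contact condition* is the vanishing of the Hessian determinant.

For $j=k+1$ we assume $c_{-1}\ne0$. For $j=k$ we assume that $m^{1-q}\partial_mP^{(0)}$ stays away from zero near the points considered. Since

$$P^{(0)}/m^q=(1-qa)c_{-1}(w+b\ln k)+O(1),$$

the latter holds at large $k$ whenever $b(1-qa)c_{-1}\neq0$, as in QCD.

**Theorem 2.** *Assume (A1) and (A2), and consider points with $s\in\mathcal D\setminus(-\infty,0]$.*

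*i) Every accumulation point of RGOPT solutions is a stationary point of $\Phi$. Near each nondegenerate stationary point there is exactly one solution for large $k$. Its position and value converge with error $O(1/k)$. It is real if and only if the stationary point is real.*

*ii) For either contact prescription, every accumulation point of solutions satisfies*

$$\Phi_w=0,\qquad \Phi_s\,\Phi_{ww}=0.\tag{4.8}$$

*iii) Consider a real solution of (4.8) of one of two kinds:*

- *a nondegenerate stationary point with $\Phi_{ww}\neq0$;*
- *a horizontal inflection, $\Phi_w=\Phi_{ww}=0$, with $\Phi_s\Phi_{ws}\Phi_{www}\ne0$.*

*Near it, each contact prescription has exactly one solution for large $k$. These solutions are real, and both values equal $\Phi+O(1/k)$, with $\Phi$ evaluated at that point.*

*Proof.* By Theorem 1 and Cauchy's estimates, every derivative of $\Phi_k-\Phi$ is $O(1/k)$. The implicit function theorem then gives existence, uniqueness and the rate in i). Near a real point, uniqueness and complex conjugation force the solution to be real.

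For $k\ge2$, the scheme change adds to $P^{(k)}$ exactly

$$qc_{-1}B_{k+1}g^{k+1}m^q/\lambda\quad(j=k+1),\qquad B_kg^k\,m\partial_mP^{(0)}\quad(j=k).$$

In both cases it adds to $\Phi_k$ a term $E$, equal to a free constant times $s^k$ times a function with bounded logarithmic derivatives. Hence

$$E_w,E_{ww}=O(E),\qquad E_{ws}=O(kE),$$

$$E_s=E\Big(\frac ks+O(1)\Big),\qquad E_{ss}=E\Big(\frac{k^2}{s^2}+O(k)\Big).$$

Use $\tau=kE$ as the third unknown. The $s$-equation shows that $\tau$ is bounded. The two stationarity equations, and the Hessian determinant divided by $k$, become

$$\Phi_w=O(1/k),\qquad \tau+s\Phi_s=O(1/k),\qquad \tau\Phi_{ww}=O(1/k),$$

with analytic remainders. This proves ii).

The Jacobian of the three left sides in $(w,s,\tau)$ is $s\Phi_{ww}\det\mathrm{Hess}\,\Phi$ at a stationary point. At an inflection it is $\pm\tau\Phi_{ws}\Phi_{www}$. It is nonzero in both cases of iii), so the implicit function theorem applies again. The optimized value is $\Phi_k+\tau/k$. ∎

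At an inflection, $B_jg^j$ tends to zero, yet the limit is not a stationary point of $\Phi$. The contact prescription thus changes the limiting problem, although the change of scheme vanishes.

### C. Divergence beyond an infrared renormalon

**Theorem 3.** *Assume (A1). Let $w$ be real and $0<R<s<eR_0$. Suppose that for $n\ge1$*

$$c_n=c_n'+\int_0^\infty x^n\varrho(x)\,dx,\qquad \varrho(x)\sim Kx^\nu e^{-Rx}\quad(x\to\infty),$$

*with $\varrho$ real and locally integrable and $K\neq0$. Suppose also that the Borel transform of the $c_n'$ is analytic on $sS$. Then*

$$\ln|Q_k|=k\Big(\ln\frac sR-1+\frac Rs\Big)+O(\ln k),$$

*so the approximants diverge exponentially.*

*Proof.* By Theorem 1, $Q_k=O(1)+\int_0^\infty\varrho(x)W_k(sx)\,dx$.

Take $\xi$ large and positive. On the circle $|Z+k|=k+Y$ we have $\mathrm{Re}\,Z\le Y$, hence $|Z-\xi|\ge|Z|$. Compare $X-\xi/Z$ with $1-\xi/Z$. Rouché's theorem shows that $ZX=\xi$ has exactly one root $Z_\xi$ outside the circle.

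This root is real by symmetry, and $Z_\xi=\xi+O(\ln\xi)$ by (4.1). Cauchy's estimate gives $\partial_Z(ZX)=1+O(\xi^{-1}\ln\xi)$ there. The circle contributes $O(\xi)$ to (4.3), as in Step 2. Thus

$$W_k(\xi)=\Big(1+\frac{Z_\xi}k\Big)^k\frac{HX}{\partial_Z(ZX)}\bigg|_{Z_\xi}+O(\xi).$$

The first term is positive and lies between $\xi^{-C}(1+\xi/k)^k$ and $\xi^{C}(1+\xi/k)^k$.

Bounded $x$ contributes $O(1)$ by (4.5), and $\varrho$ has constant sign for large $x$. Up to powers of $k$, the integral is therefore the maximum of $e^{-Rx}(1+sx/k)^k$. That maximum occurs at $1+sx/k=s/R$, which gives the result. ∎

### D. Faster approximants without scheme dependence

The function $Q$ can be approximated directly. Expanding $X_\infty$ in $s$ gives

$$\sum_nc_n\Big(\frac sZ\Big)^nX_\infty^{-qa-n}=\sum_n\Big(\frac sZ\Big)^nC_n(w+b\ln Z),\tag{4.9}$$

with polynomials $C_n$. Since $X_\infty=1$ when $w+b\ln Z=0$, we have $C_n(0)=c_n$.

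Put $v=Z/s$ and $u=\ln(m/\Lambda)$, and call the sum in (4.9), multiplied by $e^{qu}$, $\Psi$. By (2.4), each term of $e^{qv}\Psi$ depends only on $u+v+a\ln v$. Hence

$$(\partial_v+q)\Psi=(1+a/v)\,\partial_u\Psi.\tag{4.10}$$

This gives the recursion

$$C_{-1}=c_{-1},\qquad C_{n+1}'=-(n+qa)C_n+(b-a)C_n'.$$

Hankel's formula then yields

$$Q=\sum_{n\ge0}p_n(w)s^n,\qquad p_n(w)=C_n(w+b\,\partial_\varepsilon)\frac1{\Gamma(n+1-\varepsilon)}\bigg|_{\varepsilon=0}.\tag{4.11}$$

For example, $p_0=c_0+(1-qa)c_{-1}(w-b\gamma_E)$.

Truncating (4.11) at $s^k$ requires $c_{-1},\dots,c_k$, the same perturbative input as order $\delta^k$. The truncation is scheme independent at every order. By Theorem 1 it converges geometrically inside the disc of convergence of $\mathcal B$.

Suppose $\mathcal B$ is analytic in the plane cut along $(-\infty,-R_-]$ and $[R_+,\infty)$. Then so is $Q$. We may re-expand in the usual conformal variable [13],

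$$\frac{\sqrt{1+s/R_-}-\sqrt{1-s/R_+}}{\sqrt{1+s/R_-}+\sqrt{1-s/R_+}}.$$

The truncations now converge geometrically on compact subsets of the whole cut plane, as do their nondegenerate stationary points. RGOPT itself converges only at rate $1/k$ in Theorem 1, and on the bounded set $\mathcal D$.

Finally, multiply (4.10) by $e^{sv}$ and integrate along the Hankel contour. With $\Phi$ regarded as a function of $(u,s)$, this gives

$$\Phi_{us}+(s-q)\Phi_s+a\Phi_u=0,\tag{4.12}$$

first for small $s$ and then by continuation.

## V. Consequences for $F_\pi$ and $\alpha_S$

### A. The optimized coupling

For $F_\pi^2$, the one-loop logarithm gives $(1-2a)c_{-1}=-3/(2\pi^2)$. The mass equation $2Q+Q_w=0$ therefore has a single, simple root at $s=0$. Its continuation in $s$ is the limit of the asymptotically free branch of Ref. [2].

Follow this real branch to the first zero of $\Phi_s\Phi_{ww}$. If that zero lies in $\mathcal D$ and is nondegenerate as in Theorem 2, both prescriptions converge there to

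$$F_\pi^2/\overline\Lambda^2=2^{-2b}\Phi,$$

where $F_\pi$ denotes their estimate of the chiral-limit value. Along such a sequence,

$$\tilde\alpha_S\propto\frac1k,\qquad \frac{\tilde m}{\overline\Lambda}\to\text{const},\qquad -2b_0\tilde g\tilde L=1+O\Big(\frac{\ln k}k\Big).$$

The last relation follows from $L=w+b\ln k-1/\lambda+\eta$. These are the three trends noted in Ref. [2].

The singularities expected in QCD [14] are an ultraviolet renormalon at $R_-=2$ and the gluon-condensate renormalon. With all $n_f$ quarks massive, the condensate scales like $\Lambda_{\rm YM}^4$, where

$$\Lambda_{\rm YM}^{11}\sim\Lambda^{\beta_0}m^{11-\beta_0},\qquad \beta_0=11-\tfrac23n_f.$$

This suggests $R_+=4\beta_0/11$. Since $s=k\beta_0\alpha_S/2\pi$, the interval (3.2) becomes, for large enough $R_0$,

$$k\,\alpha_S<8\pi/11,$$

independently of $n_f$. Under the hypothesis of Theorem 3, the approximants diverge just beyond this bound.

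The optimized couplings tabulated in Ref. [2] correspond to the following values of $s$.

| $n_f$ | Prescription | $k=1$ | $k=2$ | $k=3$ | Expected $R_+$ |
|---|---|---|---|---|---|
| 2 | $B_{k+1}$ | 1.35 | 1.42 | 1.60 | 3.52 |
| 2 | $B_k$ | – | 1.96 | 1.95 | 3.52 |
| 3 | $B_{k+1}$ | 1.08 | 1.45 | 1.61 | 3.27 |
| 3 | $B_k$ | – | 1.64 | 1.79 | 3.27 |

All lie inside the expected domain and vary slowly with $k$. This is consistent with the theorems. Three orders cannot establish that the required zero exists in QCD.

### B. Theoretical uncertainties

By Theorem 2, the spread between prescriptions and the difference between successive orders both tend to zero along a convergent sequence. The true error need not.

Take $q=2$, $a=4/9$ and one-loop RG functions, so that $u=w$. For real $A$, consider the exact function

$$P=\Lambda^2e^{2T}\Big[c_{-1}T+T\int_0^\infty e^{-\sigma T}\mathcal B(\sigma)\,d\sigma\Big],\qquad
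\mathcal B(\sigma)=1+\frac{8A\sigma}{(\sigma+2)^2}.$$

Its series is Borel summable and has an ultraviolet renormalon at $\sigma=-2$. As $\hat m\to0$ we have $T\to0$, so the exact chiral limit is

$$P/\Lambda^2\to\mathcal B(\infty)=1$$

for every $A$ and $c_{-1}$.

By (3.1), $\Phi(0,s)=\mathcal B(s)$. At $s=2\in\mathcal D$ we have $\mathcal B'=0$, $\mathcal B=1+A$ and $\mathcal B''=-A/8$.

By (4.11) and (4.12), the function $f(s)=\Phi_u(0,s)$ satisfies

$$f'+af=(2-s)\mathcal B'(s),\qquad f(0)=2+(1-2a)c_{-1}.$$

Choose $c_{-1}$ so that

$$f(0)=-\int_0^2e^{a\sigma}(2-\sigma)\mathcal B'(\sigma)\,d\sigma.$$

Then $f(2)=0$, and $(u,s)=(0,2)$ is a stationary point with $\Phi_{us}=0$.

It remains to check $\Phi_{uu}(0,2)$, which is affine in $A$. At $A=0$ we have $f\equiv0$ and $\Phi(u,0)=e^{2u}(1-2u)$. Differentiating (4.12) in $u$ then gives $\Phi_{uu}(0,s)=-4e^{-as}\neq0$.

The point is therefore nondegenerate for every $A\ne0$, with at most one exception. For small $A$ it lies on the asymptotically free branch, which is $u=0$ at $A=0$. The condition for $j=k$ also holds, since $m^{-1}\partial_mP^{(0)}=f(0)\neq0$ at $u=0$.

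Theorem 2 now shows that RGOPT and both contact prescriptions have real, locally unique solutions at all large orders. **All three converge to $1+A$, whereas the exact answer is $1$.**

In this example the chiral limit lies at $s=\infty$, outside the bounded domain $\mathcal D$. The conformal approximants of Sec. IV D converge to $\mathcal B(s)$ at $u=0$ for every $s>0$. They recover the exact value when $k\to\infty$ and then $s\to\infty$.

The error estimate of Ref. [2] thus probes the distance from the RGOPT limit. The distance from that limit to the true $F_\pi/\overline\Lambda$ is a separate uncertainty, which also affects the extracted $\alpha_S$.

## VI. Conclusions and prospects

Under assumptions (A1) and (A2) we have shown the following.

i) RGOPT approximants converge in spite of factorial divergence, with all-loop RG functions, when $2b_0g=s/k$ and $s\in\mathcal D$. The error is $O(1/k)$ and the limit is scheme independent.

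ii) The domain is set by the Szegő region. On the real axis it extends to $3.59$ times the distance of the ultraviolet renormalon, unless an infrared renormalon is met first.

iii) Nondegenerate stationary points of the limit attract unique optimized solutions. The two contact prescriptions have common limits, which are stationary points or horizontal inflections.

iv) The same perturbative input gives scheme-independent approximants with geometric convergence.

v) Convergence and scheme independence do not imply that the limit is the true chiral limit.

Three questions remain open. The first is to prove (A1) and (A2) in QCD. The second is whether the limit function for $F_\pi$ has a stationary or inflection point in $\mathcal D$; we have not treated solutions that approach the boundary of $\mathcal D$ or have unbounded $w$. The third is to estimate the uncertainty in v) for QCD, which presumably requires nonperturbative input such as the gluon condensate.

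## Appendix: RG bounds and the Szegő region

### 1. Truncated RG functions

Call the two brackets in (2.1) $\mathfrak b$ and $\mathfrak g$. Then

$$\kappa=-a\int_0^\lambda\Big(\frac{\mathfrak g}{\mathfrak b}-1\Big)\frac{dx}x,\qquad
\eta=\eta(0)+\int_0^\lambda\Big(\frac1{\mathfrak b}-1+bx\Big)\frac{dx}{x^2}.$$

The approximant $P^{(k)}$ involves $\beta_j$ and $\rho_j$ only for $j\le k+1$, so we truncate both series there.

For $1\le i\le k$ we have $i!\le e\sqrt i\,(k/e)^i$. Let $|\lambda|\le\bar s/k$ with $\bar s<eR_0$. By (A1),

$$\sum_{j=2}^{k+1}|\beta_j||\lambda|^{j-2}\le C+C\sum_{i\ge1}(i+2)^2\sqrt i\,\Big(\frac{\bar s}{eR_0}\Big)^i<\infty,$$

and likewise for the $\rho_j$.

So $\mathfrak b=1+b\lambda+O(\lambda^2)$ and $\mathfrak g=1+O(\lambda)$, uniformly in $k$. For large $k$, the functions $\kappa$ and $\eta-\eta(0)$ are analytic and $O(\lambda)$ on this disc.

The same bound holds for any shorter truncation that keeps two loops. Only this bound is used for the term $\eta(\lambda)$ in (2.6). The results therefore cover the $(k+1)$-loop RG equation of Ref. [2].

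### 2. Convexity of $S$ and proof of (3.3)

Writing $\omega=x+iy$, the region is $y^2\le G(x)\equiv e^{2x-2}-x^2$ with $x\le1$. Put $t=1-x\ge0$. Then

$$2GG''-G'^2=4e^{-2t}\big(e^{-2t}-1+2t-2t^2\big)\le0.$$

So $\sqrt G$ is concave and $S$ is convex. The first inequality in (3.3) holds because $0,1\in S$.

By homogeneity of $h$, the second reduces to $\ln|1+\xi|\le h(\xi)$. On the ray $\xi=re^{i\varphi}$, let

$$\psi(r)=r^{-1}\ln|1+re^{i\varphi}|.$$

Its limits at $0$ and $\infty$ are $\cos\varphi$ and $0$, and both are at most $h(e^{i\varphi})$.

At a positive interior maximum put $\omega=1/(1+\xi)$, so that $|\omega|<1$. The condition $\psi'=0$ reads $\psi=\mathrm{Re}(\omega e^{i\varphi})$. Multiplying by $r$ gives $-\ln|\omega|=\mathrm{Re}(1-\omega)$. Hence $\omega\in S$, and $\psi\le h(e^{i\varphi})$.
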